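# Reconstruction of $f(T)$ teleparallel gravity at arbitrary spatial curvature: existence, uniqueness and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of reconstructing $f(T)$ gravity from a prescribed deceleration parameter in flat, closed and open universes containing dust and radiation. We give the Lagrangian in closed form, together with necessary and sufficient conditions for it to be a single-valued function of $T$. In flat space the reconstruction contains a free constant. We prove that any positive curvature, and any negative curvature on one of the two open branches, removes this freedom: an entire expansion history then has at most one regular Lagrangian. Two cases remain. If $T$ is monotonic, the Lagrangian exists, but continued acceleration forces the present value of $f_T$ below about $3\Omega_{m,0}/4$. Otherwise $T$ turns exactly once, and the history before the turn determines the whole future, which is asymptotically de Sitter. In these geometries, $\Lambda$CDM is produced by general relativity alone, and the model found viable by El Hanafy and Nashed is produced by no $f(T)$.

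## I. Introduction

The late acceleration of the universe [1] can be attributed to dark energy or to a change in the law of gravity. In $f(T)$ teleparallel gravity [2] the second option keeps the field equations of second order. One can therefore start from a kinematic description, such as the deceleration parameter $q(z)$, and ask which Lagrangian produces it.

El Hanafy and Nashed [3] answered this for a flat dust universe by an integral formula. They tested three parametrizations [4–6] and found one viable. Earlier, Dent, Dutta and Saridakis [7] had obtained the flat solution as a one-parameter family, whose members differ by a multiple of $\sqrt{-T}$ and have different perturbations. Flat reconstructions have also been made from cosmography [8], Gaussian processes [9] and growth data [10], and the flat dynamics is understood for general $f$ [11].

For nonzero curvature, the admissible geometries and their field equations are known [12–14]. Particular Lagrangians have been studied [15], and solutions have been built for special scale factors, mostly power laws [16]. To our knowledge, it has not been determined which curved histories have a Lagrangian, or how many they have. The difficulty is that $T$ need not be monotonic, so a solution $f(z)$ need not define a function $f(T)$. The aim of this paper is to settle both questions.

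The paper is arranged as follows. Section II recalls the field equations and recasts them as the intersection of a line with a convex curve. Section III derives the reconstruction and our three main results. Section IV applies them to $\Lambda$CDM and to the models of [3]. Section V is a summary.

## II. $f(T)$ gravity of the curved FLRW universe

### A. FLRW spacetime

We use the gravitational Lagrangian $f(T)/2\kappa^2$ with the signs of [3]. The scale factor is $a$, with $a=1$ today, and the spatial curvature is $K/a^2$. For the real homogeneous and isotropic teleparallel geometries, classified in [12], the torsion scalar is

$$T=-6\left[\left(H-\frac ua\right)^2-\frac{v^2}{a^2}\right],\qquad uv=0,\qquad K=v^2-u^2, \tag{1}$$

with real constants $u$ and $v$. There are four cases: *flat* ($u=v=0$), *closed* ($v\ne0$), *open$_+$* ($u>0$) and *open$_-$* ($u<0$). The two open branches have the same metric but inequivalent tetrads.

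### B. Field equations

The antisymmetric field equations hold identically on these geometries. The remaining ones are [12–14]

$$f+12H\left(H-\frac ua\right)f_T=2\kappa^2\rho, \tag{2}$$

$$\left(H-\frac ua\right)\dot f_T+\left(\dot H-\frac K{a^2}\right)f_T=-\frac{\kappa^2}{2}(\rho+p). \tag{3}$$

Put $x=1+z=1/a$, and let a prime denote $d/dx$. For dust and radiation,

$$r(x)\equiv\frac{\kappa^2\rho}{3}=mx^3+\gamma x^4,\qquad m=\Omega_{m,0}H_0^2>0,\quad \gamma=\Omega_{r,0}H_0^2\ge0. \tag{4}$$

We define

$$W=H-ux,\quad X=-\frac T6=W^2-v^2x^2,\quad E=H^2+Kx^2,\quad F(X)=-\frac f6,\quad P=F_X=f_T. \tag{5}$$

Then $E+X=2HW$, and Eqs. (2) and (3) become

$$2HWP-F=r, \tag{6}$$

$$2HWP'+E'P=r'. \tag{7}$$

Equation (7) is the derivative of Eq. (6). A given $q$ fixes

$$H=H_0\exp\int_1^x\frac{1+q}{s}\,ds,\qquad X'=\frac2x\Big\{W\big[(1+q)H-ux\big]-v^2x^2\Big\}. \tag{8}$$

By a **history** we mean a twice differentiable function $H$ on $(x_0,\infty)$, with $0\le x_0<1$, such that $H>\sqrt{|K|}\,x$ and $X\to\infty$ as $x\to\infty$. Thus the universe expands from a big bang and $|\Omega_K(z)|<1$ at all times. In particular, $W$, $X$ and $E$ are positive. The history is **complete** if $x_0=0$, that is, if it covers all $z>-1$.

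A **reconstruction** is a $C^2$ function $F$, defined on the range of $X$, that satisfies Eq. (6) along the history.

### C. Geometric view of the modified Friedmann equations

Let $\xi=x^2$ in the closed case and $\xi=x$ otherwise, and write $r=R(\xi)$. Then

$$R(0)=R_\xi(0)=0,\qquad R_{\xi\xi}>0\ \text{ for }\xi>0,\qquad R_\xi\to\infty\ \text{ as }\xi\to\infty .$$

Since $uW=u\sqrt X$, we have $E=X+2(v^2+u\sqrt X)\,\xi$. Equation (6) therefore reads

$$R(\xi)=k(X)\,\xi+Q(X),\qquad k=2(v^2+u\sqrt X)P,\qquad Q=2XP-F. \tag{9}$$

So *each value of $T$ defines a straight line, and the scale factors at which that value can occur are the intersections of the line with the strictly convex curve $R$.* In flat space the line is horizontal.

Direct differentiation gives $E'-2(v^2+uW)\xi'=(H/W)X'$. Hence Eq. (7) is equivalent to

$$2HWP'+\frac HW PX'=D,\qquad D\equiv r'-k\xi'=\xi'(R_\xi-k). \tag{10}$$

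For a reconstruction $P'=P_XX'$, and so

$$\frac HW\,S\,X'=D,\qquad S\equiv P+2W^2P_X=f_T-12W^2f_{TT}. \tag{11}$$

We call a reconstruction **regular** if $f_T>0$ and $S\neq0$ along the history. The first condition makes the effective coupling $\kappa^2/f_T$ finite and positive. The second says that Eq. (3) determines $\dot H$, whose coefficient is $S$.

## III. Reconstruction method at arbitrary curvature

### A. The reconstruction equation

Define

$$\Theta(x)=\int_1^x\left(\frac uH+\frac{v^2s}{H^2}\right)ds .$$

The logarithmic derivative of $We^\Theta$ is $E'/(2HW)$. The general solution of Eq. (7) is therefore

$$P_C(x)=\frac{e^{-\Theta}}{W}\left[C+\int_1^x\frac{e^{\Theta}r'}{2H}\,ds\right]. \tag{12}$$

Equation (6) then gives

$$f=-6F_C,\qquad F_C(x)=2HWP_C-r. \tag{13}$$

Every reconstruction has this form. Conversely, Eq. (7) implies $F_C'=P_CX'$. If $X'>0$ everywhere, we can invert $X(x)$, and every $C$ gives a reconstruction.

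For $u=v=\gamma=0$, an integration by parts recovers the family of [7]. The formula of [3] is the member with $C=\Omega_{m,0}H_0/2$.

### B. Turning points of the torsion scalar

Suppose that a reconstruction exists and that $X'(x_*)=0$. Equation (11) gives $D(x_*)=0$, so $k=R_\xi>0$ at $x_*$. In particular $K\ne0$. Also $k'=k_XX'=0$ there. Dividing Eq. (11) by $x-x_*$ and taking the limit gives

$$\frac HW\,S\,X''=D'=\xi'^2R_{\xi\xi}>0\qquad\text{at }x_*. \tag{14}$$

Thus $X''(x_*)\ne0$.

The point $x_*$ cannot be a maximum. Values slightly below a maximum would be taken twice near $x_*$, and a third time at larger $x$ because $X\to\infty$. But a line meets $R$ at most twice. Every critical point is therefore a strict minimum, so there is only one. We call it the **fold** and write $X_*=X(x_*)$.

Each $x\in(x_0,x_*)$ has a unique partner $\tilde x>x_*$ with $X(\tilde x)=X(x)$. Denote chord slopes by

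$$g[x,\tilde x]=\frac{g(\tilde x)-g(x)}{\xi(\tilde x)-\xi(x)} .$$

Equation (9) gives $k=r[x,\tilde x]$, while $E[x,\tilde x]=2(v^2+uW)$. So $P$ is determined without any integration:

$$P=\Pi(x)\equiv\frac{r(\tilde x)-r(x)}{E(\tilde x)-E(x)}. \tag{15}$$

This fixes $C$. It also forces the **matching condition**

$$2HW\,\Pi'+E'\,\Pi=r'\qquad(x_0<x<x_*), \tag{16}$$

which involves only the history and the matter content.

These conditions are also sufficient. Suppose that $K\neq0$, that $X'$ has a single zero $x_*$ with $X''(x_*)>0$, and that Eq. (16) holds. Extend $\Pi$ by $\Pi(\tilde x)=\Pi(x)$. By Eq. (15), the function $U=r-\Pi E$ also takes equal values at partners. Equation (16) is equivalent to $dU=X\,d\Pi$, which is invariant under $x\mapsto\tilde x$. Hence $\Pi$ solves Eq. (7) on both sides of the fold.

As $x\to x_*$ the chord becomes the tangent, so $\Pi$ has the same limit from both sides. The two pieces therefore belong to one solution $P_C$, which has $D(x_*)=0$. Both $P_C$ and $F_C=XP_C-U$ are then single-valued functions of $X$.

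It remains to check that $F$ is $C^2$ at $X_*$. Equation (10) gives $P'(x_*)=0$. Hence $k'(x_*)=0$ and $D'(x_*)=\xi'^2R_{\xi\xi}$. It follows that

$$F_{XX}=\frac{P'}{X'}=\frac1{2HW}\left(\frac D{X'}-\frac HWP\right) \tag{17}$$

has a finite limit at $x_*$. We have proved:

> **Result 1 (existence).** A history has a reconstruction if and only if one of the following holds.
>
> (i) $X'>0$ everywhere. The reconstructions are then given by Eqs. (12) and (13), with arbitrary $C$.
>
> (ii) $K\ne0$, $X'$ has exactly one zero $x_*$, $X''(x_*)>0$, and Eq. (16) holds. The reconstruction is then unique, and $C$ is fixed by $D(x_*)=0$.

### C. Regular reconstructions

Let the history be complete, and set

$$J=\int_0^1\frac{e^\Theta r'}{2H}\,ds\in(0,\infty].$$

The function $We^\Theta P_C$ is strictly increasing and tends to $C-J$ as $x\to0$. So $P_C>0$ everywhere exactly when $J<\infty$ and $C\ge J$.

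*Flat and open$_-$ universes.* Here $P>0$ implies $k\le0$ and hence $D>0$. By Eq. (11), neither $X'$ nor $S$ can vanish. In the open$_-$ case $J$ is always finite, because $H>|u|x$ gives $e^\Theta\le1/x$ for $x\le1$.

*Closed and open$_+$ universes.* For any solution of Eq. (7), Eq. (10) gives

$$k'=\left(\frac uH+\frac{v^2}{H^2}\right)D-\frac{v^2}{H^2}PX'. \tag{18}$$

Consider a zero of $D$ at which $X'>0$. There $k=R_\xi>0$, so $P>0$ and $k'\le0$. Thus $D'=\xi'(\xi'R_{\xi\xi}-k')>0$. We obtain the *crossing property*: where $X'>0$, the function $D$ can vanish only by passing from negative to positive values as $x$ increases.

Suppose first that $X'>0$ everywhere. By Eq. (11), a regular reconstruction has $D\ne0$ everywhere. If $D<0$ everywhere, Eq. (18) makes $k$ decreasing, which contradicts $k>R_\xi\to\infty$. Regularity is therefore equivalent to

$$0<k<R_\xi\qquad\text{for all }x>0. \tag{19}$$

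This forces $k\to0$ as $x\to0$. In the open case $WP=k/2u$. In the closed case $WP=Hk/2v^2$, and $H^2=X+v^2x^2$ is bounded for $x\le1$. So $WP\to0$ in both cases. Since $\Theta\le0$ for $x\le1$, we also have $We^\Theta P\to0$, which means $C=J$.

To see that this value works, take $0<\epsilon<1$ and the solution with $P(\epsilon)=0$. Its constant is $C_\epsilon=\int_\epsilon^1e^\Theta r'/(2H)\,ds$. It has $D(\epsilon)=r'(\epsilon)>0$, so $D>0$ for all $x\ge\epsilon$ by the crossing property. The inequality $D(1)>0$ bounds $C_\epsilon$ independently of $\epsilon$, and hence $J<\infty$. Letting $\epsilon\to0$ gives $D\ge0$ for $P_J$. A zero of $D$ would make $D$ negative just to its left, so in fact $D>0$. Also $P_J>0$. Thus Eq. (19) holds.

Suppose next that case (ii) of Result 1 holds. For $x<x_*$, $k$ is the slope of a chord of $R$, so $P>0$. Positivity extends to all larger $x$ because $We^\Theta P$ increases. By strict convexity, $D<0$ at the left end of each chord and $D>0$ at the right end. The crossing property keeps $D>0$ for all $x>x_*$. So $D$ and $X'$ have the same sign, and Eqs. (11) and (14) give $S>0$ everywhere. We have proved:

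> **Result 2 (uniqueness).** Consider a complete history.
>
> (a) In a flat or open$_-$ universe, regular reconstructions exist if and only if $X'>0$ everywhere and $J<\infty$. They form the half-line $C\ge J$.
>
> (b) In a closed or open$_+$ universe, there is at most one regular reconstruction. It exists if and only if case (i) or (ii) of Result 1 holds. In case (i) it has $C=J$.

In case (i) of (b), $\Theta$ is increasing, so

$$Wf_T=\int_0^xe^{\Theta(s)-\Theta(x)}\frac{r'}{2H}\,ds\le\int_0^x\frac{r'}{2H}\,ds .$$

If $q\le\bar q<2$ for all $z\le0$, then $H(s)\ge H_0s^{1+\bar q}$ for $s\le1$. With $W_0=H_0-u$, this yields

$$f_T\big|_{z=0}\le\frac{H_0}{W_0}\left[\frac{3\Omega_{m,0}}{2(2-\bar q)}+\frac{2\Omega_{r,0}}{3-\bar q}\right]. \tag{20}$$

The factor $H_0/W_0$ is $1$ in the closed case and $(1-\sqrt{\Omega_{K,0}})^{-1}$ in the open$_+$ case. For $-1<\bar q\le0$ the constants are optimal. Indeed, if $q=\bar q$ throughout $z\le0$, equality is approached as $K\to0$, by dominated convergence.

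If the early expansion is standard, in the sense that $r'/E'\to1$, l'Hôpital's rule applied to Eq. (12) gives $f_T\to1$ as $z\to\infty$. For $\bar q=0$, $\Omega_{m,0}=0.3$ and small curvature, Eq. (20) gives $f_T\lesssim0.23$ today. The effective coupling would then be more than four times its early value. A regular universe of these two types that keeps accelerating, and has $f_T\approx1$ today, must therefore have a fold.

### D. The future after a fold

We stay in a closed or open$_+$ universe. Let $H$ be prescribed only on $[x_*,\infty)$, with the properties required of a history and with

$$X'(x_*)=0,\qquad X''(x_*)>0,\qquad X'>0\ \text{ for }x>x_*. \tag{21}$$

Choose the solution of Eq. (7) with $D(x_*)=0$. By the argument leading to Eq. (17), it defines a $C^2$ function $F$ on $[X_*,\infty)$. It has $P(x_*)>0$ and $D'(x_*)>0$. As in Sec. III C, it follows that $P$ and $S$ are positive on $[x_*,\infty)$.

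The Friedmann equation is $\Phi=0$, where

$$\Phi(x,X)=k(X)\,\xi(x)+Q(X)-r(x).$$

We claim that

$$\Phi_X>0\qquad\text{for }0\le x\le x_*,\ X\ge X_*. \tag{22}$$

In the open case, $\Phi_X=(1+ux/\sqrt X)\,S$, and $S=P+2XP_X$ depends only on $X$. In the closed case, $\Phi_X=P+2(X+v^2x^2)P_X$ is affine in $x^2$. It equals $P>0$ at $x^2=-X/v^2$, and it equals $S>0$ at the point of the prescribed history with that value of $X$. It is therefore positive in between, which proves the claim.

In particular, $Q_X=\Phi_X(0,X)>0$. Also $Q(X_*)<0$, since it is the intercept of a tangent to $R$. Suppose that $Q$ stayed negative for all $X$. The identity $Q_X=2\sqrt X\,(\sqrt XP)_X$ would give

$$\sqrt X\,P\le\sqrt{X_*}\,P(X_*)+\frac{|Q(X_*)|}{2\sqrt{X_*}},$$

so $k$ would be bounded. But along the prescribed history $k=(R-Q)/\xi\ge R/\xi\to\infty$. Hence $Q$ has exactly one zero, which we write as $X=h^2>X_*$.

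Now let $0<x<x_*$. The line for $X_*$ is tangent to $R$ at the fold, so $\Phi(x,X_*)<0$. The line for $h^2$ joins the origin to a point of $R$ beyond the fold, so $\Phi(x,h^2)>0$. By Eq. (22), there is exactly one root $X(x)\ge X_*$.

The implicit function theorem shows that this root is $C^1$ on $[0,x_*]$, with $X(0)=h^2$, $X(x_*)=X_*$ and $X'=D/\Phi_X$. It is twice differentiable for $0<x<x_*$, because Eq. (17) makes $F_{XX}$ differentiable for $X>X_*$. At $x_*$ its first derivative vanishes, and its second derivative is $D'/\Phi_X$, which agrees with Eq. (14). Thus $H=ux+\sqrt{X+v^2x^2}$ completes the history.

By Result 1, any other continuation having a reconstruction has $X\ge X_*$ and the same $F$. By Eq. (22), it coincides with this one. We have proved:

> **Result 3 (rigidity).** In a closed or open$_+$ universe, every history from the big bang to a fold satisfying Eq. (21) has exactly one complete continuation that admits a reconstruction. The reconstruction is unique and regular. The universe approaches de Sitter space: $H\to h>0$ and $q\to-1$.

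Results 1–3 thus describe all complete regular cosmologies in these two geometries. Either $T$ is monotonic and $Wf_T\to0$ in the future, or the part before the fold is arbitrary and determines everything after it.

There is also a quick test. If $H$ is $C^\infty$ before the fold, then $F$ is $C^\infty$ near $h^2$. By Eq. (22), **$H$ must then be a $C^\infty$ function of $x$ at $x=0$.** In the closed case, expanding $\Phi=0$ gives

$$X=h^2-\frac{k(h^2)\,x^2-mx^3}{Q_X(h^2)}+O(x^4). \tag{23}$$

## IV. Models

All histories in this section are taken to be complete. The parametrizations in Secs. IV B–D are used with dust only and with the parameter values quoted in [3].

### A. $\Lambda$CDM and constant equations of state

Consider any finite mixture of dark energy components with distinct constant $w_j<0$:

$$E=r+\sum_jc_jx^{\beta_j},\qquad\beta_j=3(1+w_j)<3 .$$

Suppose that the universe is closed or open$_+$, that $X'$ has a zero, and that a reconstruction exists. Smoothness at $x=0$ leaves only $E=r+c_0+c_1x+c_2x^2$.

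In the closed case, Eq. (23) gives $c_1=0$. Since $E[x,\tilde x]=2K$, we find that $\Pi=1-c_2/2K$ is constant. Equation (16) becomes $(r'+2c_2x)\Pi=r'$, so $c_2=0$.

In the open case, $E'-E[x,\tilde x]=2HW'$, and Eq. (11) gives $r'-r[x,\tilde x]=2HW'S$. Both relations hold at $x$ and at $\tilde x$, with the same $S$. Therefore

$$\big(r'(x)-r[x,\tilde x]\big)\big(E'(\tilde x)-E[x,\tilde x]\big)=\big(r'(\tilde x)-r[x,\tilde x]\big)\big(E'(x)-E[x,\tilde x]\big). \tag{24}$$

For the present $E$, this reduces to $c_2\{r'(x)+r'(\tilde x)-2r[x,\tilde x]\}=0$. The brace is positive because $r'$ is strictly convex. Again $c_2=0$.

The surviving histories are produced by

$$f=T-6c_0\quad(\text{closed}),\qquad f=T+\frac{c_1}{u}\sqrt{-6T}-6c_0\quad(\text{open}_+),$$

as substitution in Eq. (2) shows. By Result 1, there are no other Lagrangians for them.

For $\Lambda$CDM with $\Lambda>0$, we have $X'<0$ near $x=0$, so there is a fold. Its only reconstruction is therefore $f=T-2\Lambda$, whereas in flat space any multiple of $\sqrt{-T}$ can be added. Neglecting radiation, the condition $D=0$ places the fold at

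$$a_*=\frac{3\Omega_{m,0}}{4|\Omega_{K,0}|}\quad(\text{closed}),\qquad a_*\simeq\left(\frac{3\Omega_{m,0}}{2\sqrt{\Omega_{K,0}\Omega_{\Lambda,0}}}\right)^{1/2}\quad(\text{open}_+,\ \Omega_{K,0}\ll1).$$

For $\Omega_{m,0}=0.3$ and $|\Omega_{K,0}|=0.002$, these values are about $110$ and $3.5$.

Now take a single component with $c>0$ and $w\ne-1$, and suppose that the universe accelerates today. A reconstruction with a fold is impossible. The only candidate above is $w=-2/3$ with $c_0=0$, and it has $H\to0$, contrary to Result 3. Moreover,

$$2qH^2x^{-\beta}=mx^{3-\beta}+2\gamma x^{4-\beta}+(1+3w)c$$

increases with $x$, so $q\le0$ for all $z\le0$. Any regular reconstruction therefore obeys Eq. (20) with $\bar q=0$. In these two geometries, an accelerating $w$CDM history with $f_T\approx1$ today is regular only for $w=-1$.

### B. Model 1

The parametrization of [4] is

$$q=q_0+q_1\frac{z(1+z)}{1+z^2},\qquad H=H_0x^{1+q_0}(1+z^2)^{q_1/2}.$$

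Its minimum is $q_0-q_1(\sqrt2-1)/2$, attained at $z=1-\sqrt2$.

For the fit $(q_0,q_1)=(-0.82,0.98)$, this minimum is below $-1$. By Eq. (8), $X'$ is positive near $x=0$ and negative at $z=1-\sqrt2$, provided that $u\ge0$ or $|u|$ is small. So $X$ has a maximum, and no reconstruction exists, even in flat space.

The fits $(-0.57,0.70)$, $(-0.59,0.67)$ and $(-0.50,0.78)$ have $1+q$ and $H/x$ bounded below by positive constants. For small curvature, $X'>0$ everywhere. Since $q\le-1/2$ for $z\le0$, the unique regular reconstruction in a closed or open$_+$ universe has $f_T\le0.6\,\Omega_{m,0}H_0/W_0$ today.

### C. Model 2

The parametrization of [5] is

$$q=q_0+q_1\left[\frac{\ln(N+z)}{1+z}-\ln N\right].$$

The fits with $N=3,4,5$ have $q_1<0$, so $q\to-\infty$ as $z\to-1$. The fit $(N,q_0,q_1)=(2,-0.45,-2.56)$ gives $q\to q_0+q_1(1-\ln2)\approx-1.24$.

In each case $H\to\infty$ in the future, so $X'$ has a zero. Results 1 and 3 exclude a reconstruction in flat, closed and open$_+$ universes. Result 2 excludes a regular one in the open$_-$ case.

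### D. Model 3

The model found viable in [3] has $w_{\rm eff}=-1/(1+\alpha x^n)$ with $\alpha>0$ [6]. It gives

$$H=h\,(1+\alpha x^n)^{3/2n},\qquad h=H_0(1+\alpha)^{-3/2n}.$$

We assume $n>2$, which covers all the values $2.7\le n\le3.3$ used in [3]. Since $q>-1$ and $H\ge h$, flat and open$_-$ universes have a half-line of regular reconstructions.

In a closed or open$_+$ universe, $X'<0$ near $x=0$. A reconstruction would therefore need a fold, and smoothness at $x=0$ would force $n$ to be an integer.

In the closed case, Eq. (23) has a nonzero $x^3$ term, so $n=3$. Then $X=h^2-Kx^2+\alpha h^2x^3$, and Eq. (15) gives the constant $\Pi=m/(2\alpha h^2)$. Equation (16) becomes

$$(3\alpha h^2x^2+2Kx)\,\Pi=3mx^2,$$

which fails for $K\neq0$.

In the open$_+$ case, let $x\to0$ in Eq. (24), and let $b$ be the limit of $\tilde x$. Using $r=mx^3$ and $E'(0)=0$, we obtain $bE'(b)=3[E(b)-h^2]$. Direct calculation instead gives

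$$bE'(b)-3[E(b)-h^2]=3h^2\left[1-(1+\alpha b^n)^{3/n-1}\right]+u^2b^2>0\qquad(n\ge3).$$

Thus no $C^2$ Lagrangian produces Model 3 in a closed or open$_+$ universe, however small the curvature.

**Table I.** Regular reconstructions of complete histories, for sufficiently small curvature.

| History | Flat or open$_-$ | Closed or open$_+$ |
|---|---|---|
| $\Lambda$CDM | one-parameter family | only $T-2\Lambda$ |
| Model 1, first fit | none | none |
| Model 1, other fits | one-parameter family | exactly one, bounded by Eq. (20) |
| Model 2 | none | none |
| Model 3, $n>2$ | one-parameter family | none |

## V. Summary

We have extended the reconstruction of [3, 7] to all real homogeneous and isotropic teleparallel geometries, and have determined exactly when it gives a Lagrangian. Equations (12) and (13) give the solution for any $q(z)$. Result 1 decides whether it is a function of $T$, and Result 2 counts the regular solutions.

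In closed and open$_+$ universes the free constant of the flat theory disappears. If such a universe is regular, keeps accelerating, and has a present $f_T$ above the bound (20), it must pass through a single fold. By Result 3, its earlier history then fixes both the Lagrangian and a de Sitter future.

These statements concern the exact reproduction of a history, including its future. Suppose that only $z\ge0$ is prescribed and that $X'>0$ there. The crossing property then shows that every $C>0$ with $D(1)>0$ gives a regular reconstruction on that range. The obstructions therefore limit the extrapolation of a parametrization, and do not exclude it as a fit to present data.

Our analysis is confined to the background. Perturbations, including the question of strong coupling [14], are not addressed here.
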